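\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\mk}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gp}{{\mathfrak{g}'}}
\newcommand{\gps}{{\mathfrak{g}'}^{*}}
\newcommand{\weyl}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\OC}{\overline{\mathcal{O}}}
\newcommand{\OCp}{\overline{\mathcal{O}'}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title[Transfer of quantizations]
{Transfer of quantizations in the stable range: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Protsak's theorem that, for a reductive dual pair
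in the stable range, the transfer of a quantization of a nilpotent orbit
closure quantizes the Kraft--Procesi lifting of that closure. The geometry
of the null cone and the flatness arguments are replaced by one observation:
the entries of the moment map, together with a single maximal minor, have
pairwise coprime leading monomials. We also determine the exact scope of the
theorem. It needs two provisos concerning even orthogonal groups, and its
conclusion fails whenever one of them is violated.
\end{abstract}
\keywords{Enveloping algebra, primitive ideal, nilpotent orbit,
quantization, reductive dual pair, leading monomial}
\subjclass[2020]{Primary 17B35; Secondary 13P10, 22E46}

\maketitle

\section{Introduction and the main result}

The two moment maps of a reductive dual pair lift nilpotent orbits from the
smaller member to the larger one. This construction underlies the work of
Kraft and Procesi on classical orbit closures, \cite{KP1, KP2}.
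Protsak, \cite{Protsak}, found its counterpart for ideals of enveloping
algebras, and showed that in the stable range the two constructions are
matched by passing to associated graded ideals. Our aim is to obtain this
result from a computation with monomials.

The ground field $\mk$ has characteristic zero. It is algebraically closed
until Section \ref{subsec:fields}, where we remove that assumption.
Let $(\g,\gp)$ be an irreducible reductive dual pair in $\mathfrak{sp}(W)$.
Its classical groups $(G,G')$ are
\[
(GL_n,GL_m),\qquad (Sp_n,O_m),\qquad\text{or}\qquad (O_n,Sp_m),
\]
where each subscript is the dimension of the defining module. By orbits we
mean orbits of these groups, as in \cite{Protsak}. Throughout, the pair is
in the \emph{stable range} $n\geq 2m$. Write $\weyl$ for the Weyl algebra of
$W$, write $L:U(\gp)\to\weyl$ and $R:U(\g)\to\weyl$ for the canonical
homomorphisms, and write $l:W^*\to\gps$ and $r:W^*\to\g^*$ for the moment
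maps.

\begin{definition}[\cite{Protsak}]
The \emph{transfer} of a two-sided ideal $I'\subseteq U(\gp)$ is
\[
\theta(I')=R^{-1}(L(I')\weyl).
\]
An ideal $I$ \emph{quantizes} an orbit closure if $\gr I$ is prime and has
that closure as its zero set. The \emph{Kraft--Procesi lifting} of an orbit
closure $\OCp\subseteq\gps$ is the set $r(l^{-1}(\OCp))$.
\end{definition}

Since the images of $L$ and $R$ commute, $\theta(I')$ is a two-sided ideal.

\begin{theorem}\label{thm:main}
Let $I'\subset U(\gp)$ quantize the closure of a nilpotent orbit $\OO'$.
Assume that
\begin{enumerate}
\item[(a)] $I'$ is $G'$-stable, which is automatic unless $G'=O_m$ with $m$
even;
\item[(b)] $\OO'\neq\{0\}$ if $G=O_{2m}$.
\end{enumerate}
Then the Kraft--Procesi lifting of $\OCp$ is the closure $\OC$ of a nilpotent
orbit, and $\theta(I')$ is a completely prime, primitive ideal quantizing
$\OC$.
\end{theorem}

This is Theorem 1.5 of \cite{Protsak}. Conditions (a) and (b) are not printed
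there, but they are forced: Section \ref{sec:complements} shows that
$\gr\theta(I')$ is \emph{never} prime when one of them fails. Thus
Theorem \ref{thm:main} covers every case in which the printed statement
is true.

The original proof starts from the theorem of Kraft and Procesi that the
null cone $l^{-1}(0)$ is a reduced complete intersection, and from its
irreducibility. It passes to all fibers by the method of associated cones,
obtains flatness from a dimension criterion, passes from fibers to preimages
of subvarieties, and then applies a theorem of Bj\"ork, \cite{Bjork}, on
filtered flat modules. We need none of these steps. We write down a basis of
$S(W)$ over $S(\gp)[\Delta]$, where $\Delta$ is an $m\times m$ minor. The
basis lifts to $\weyl$, which computes $\gr\theta(I')$. It also allows us to
invert $\Delta$, after which $l$ is a coordinate projection and primeness
is evident.

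The technique comes from commutative algebra. Conca and Welker, \cite{CW},
used coprime leading terms of the entries of Gram matrices to study
Lov\'asz--Saks--Schrijver ideals. Pandey, Tarasova and Walther, \cite{PTW},
used them for the symplectic and general linear null cones; in the symplectic
case, the leading terms we select in the moment map are theirs up to
relabelling. Proving primeness by inverting a non-zero-divisor is a standard
device for determinantal rings, \cite{BV}. What we add is one weight that
serves all three families and leaves room for $\Delta$, so that a single
basis controls all the ideals $I'$ at once.

\section{Preliminaries}

This section fixes coordinates and lists the outside results used in the
proof of Theorem \ref{thm:main}. None of them involves the stable range.

\subsection{Filtrations and invariants}\label{subsec:inv}

Let $\weyl_d$ and $U_d$ denote the usual filtrations of the Weyl algebra and
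of an enveloping algebra. Subspaces carry the induced filtrations. Put
\[
A=\gr\weyl=\mk[W^*],\qquad B=\gr U(\gp)=\mk[\gps].
\]
The maps $L$ and $R$ send $U_d$ into $\weyl_{2d}$ and induce the comorphisms
$l^*:B\to A$ and $r^*:S(\g)\to A$. The map $L$ is $G'$-equivariant, and the
image of $R$ is fixed by $G'$.

Since $G'$ is reductive, there is an averaging projection
$\weyl\to\weyl^{G'}$ that preserves every $G'$-stable subspace. The First
Fundamental Theorem of invariant theory, \cite{Howe}, says that
$r^*(S(\g))=A^{G'}$. By induction on the degree, it gives
\begin{equation}\label{eq:fft}
R(U_d(\g))=\weyl_{2d}^{G'}=\weyl_{2d+1}^{G'}.
\end{equation}
It also says that $r$ is the quotient map by $G'$ followed by a closed
embedding. Hence $r$ takes closed $G'$-stable sets to closed sets.

\subsection{The moment maps in coordinates}\label{subsec:coord}

Let $V$ and $V'$ be the defining modules of $G$ and $G'$. A point of $W^*$ is
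a pair of linear maps $T:V'\to V$ and $T^*:V\to V'$, which are arbitrary if
$G=GL_n$ and mutually adjoint otherwise. With the usual identifications,
$l=T^*T$ and $r=TT^*$, \cite{KP1, KP2}. In matrix terms, $l$ is given by
\[
\Gamma=X^tY,\qquad \Gamma_{ab}=\sum_i x_{ia}y_{ib}\qquad(1\leq a,b\leq m),
\]
where $X=(x_{ia})$ and $Y=(y_{ia})$ are the following $n\times m$ matrices of
linear functions on $W^*$. The labelling of the rows matters.
\begin{itemize}
\item $G=GL_n$. The rows are $1-m,\dots,n-m$, and the entries of $X$ and $Y$
are independent variables. Put $\eps=0$.
\item $G=Sp_n$. The rows are $\pm1,\dots,\pm n/2$, and
$y_{ia}=\sgn(i)\,x_{-i,a}$. Put $\eps=-1$.
\item $G=O_n$. The rows are $-p,\dots,p$, where $p=\lfloor (n-1)/2\rfloor$,
and $y_{ia}=x_{-i,a}$. If $n$ is even, there is also an \emph{extra row}
$i=p+1$, in which $y_{ia}=x_{ia}$. Put $\eps=1$.
\end{itemize}
In the last two cases the variables of $A$ are the $x_{ia}$, and $\Gamma$ is
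the Gram matrix of the columns of $X$. The space $\gps$ is identified with
all, skew-symmetric, or symmetric $m\times m$ matrices, respectively. Thus
$l^*$ sends the variables of $B$ to the \emph{essential entries} $\Gamma_{ab}$:
all entries, those with $a>b$, or those with $a\geq b$, respectively.

The inequality $n\geq 2m$ guarantees two things. First, for each essential
entry $\Gamma_{ab}$, the number $a-b$ labels a row, and not the extra one.
Second, the rows $1,\dots,m$ exist, so we may define
\[
\Delta=\det(x_{ia})_{1\leq i,a\leq m}.
\]

\subsection{Nilpotent orbits and primitive ideals}\label{subsec:prim}

The group $G$ has finitely many nilpotent orbits, \cite{CM}. By a theorem of
Dixmier, \cite[Chapter 8]{Dixmier}, a prime ideal $I\subset U(\g)$ is primitive
if the center of $U(\g)$ maps to scalars in $U(\g)/I$. We use a standard
consequence (cf.\ \cite[Proposition 3.1]{Brylinski}):
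\emph{a completely prime ideal $I$ is primitive if the zero set of $\gr I$
consists of nilpotent elements}. Indeed, the finitely many homogeneous
generators of $S(\g)^{\g}$ are then nilpotent modulo $\gr I$. So the image of
the center in $U(\g)/I$ is a finite-dimensional domain, and equals $\mk$.

\section{Transfer of quantizations}\label{sec:proof}

The theorem follows from three propositions. The first supplies the basis,
and the other two are its commutative and noncommutative consequences.

\begin{prop}\label{prop:basis}
The essential entries of $\Gamma$ and the minor $\Delta$ are algebraically
independent. The algebra $A$ is a free module over the polynomial ring
$B[\Delta]$ that they generate, with a basis consisting of monomials.
\end{prop}

\begin{proof}
Give the variables the weights
\[
w(x_{ia})=4ia-i^2,\qquad w(y_{ia})=-4ia-i^2.
\]
These are compatible with the relations $y_{ia}=\pm x_{-i,a}$. In the extra
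row, if there is one, use instead the negative weights $w(x_{ia})=4i(a-m-1)$.
Outside the extra row,
\[
w(x_{ia}y_{ib})=2(a-b)^2-2\bigl(i-(a-b)\bigr)^2 .
\]
So an essential entry $\Gamma_{ab}$ has a unique term of largest weight,
namely
\[
x_{a-b,\,a}\;y_{a-b,\,b}.
\]
The term of $\Delta$ indexed by a permutation $\pi$ has weight
$4\sum_i i\,\pi(i)$ plus a constant. So $\Delta$ also has a unique term of
largest weight, namely $x_{11}x_{22}\cdots x_{mm}$.

These leading monomials are pairwise coprime. If $G=GL_n$, the variable
$x_{ia}$ can occur only in the leading monomial of $\Gamma_{a,a-i}$, and
$y_{ib}$ only in that of $\Gamma_{b+i,b}$, among the essential entries.
In the other two cases the leading monomial of $\Gamma_{ab}$ is
$x_{a-b,a}\,x_{b-a,b}$, so $x_{ia}$ can occur only for the unordered pair of
indices $\{a,a-i\}$. In all cases $x_{aa}$ occurs for no entry, because $0$ is
not a column index.

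List the essential entries and $\Delta$ as $f_1,\dots,f_s$, with leading
monomials $\mu_1,\dots,\mu_s$. By coprimality, each monomial of $A$ is uniquely
of the form $\mu_1^{c_1}\cdots\mu_s^{c_s}h$, where the monomial $h$ is divisible
by no $\mu_j$. Up to sign, $f_1^{c_1}\cdots f_s^{c_s}h$ equals this monomial plus
terms of the same degree and smaller weight. Hence the products
$f_1^{c_1}\cdots f_s^{c_s}h$ form a $\mk$-basis of $A$, which proves both
assertions.
\end{proof}

\begin{prop}\label{prop:prime}
Let $P\subset B$ be a prime ideal with zero set $Z$. If $G\neq O_{2m}$, then
$PA$ is prime. If $G=O_{2m}$, then $PA$ is radical, and it is prime provided
that $Z$ is $G'$-stable and $Z\neq\{0\}$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:basis}, $A/PA$ is free over the polynomial ring
$(B/P)[\Delta]$. Thus $\Delta$ is not a zero divisor in $A/PA$.

Suppose that $G\neq O_{2m}$. Let $X_+$ and $Y_+$ consist of the rows
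$1,\dots,m$ of $X$ and $Y$. Their entries are distinct variables, and
\begin{equation}\label{eq:chart}
\Gamma=M+\eps M^t+\Gamma_0,\qquad M=X_+^tY_+,
\end{equation}
where $\Gamma_0$ involves only the remaining variables. On the set where
$\Delta=\det X_+$ is nonzero, we may take $M$ as a coordinate in place of
$Y_+$. By \eqref{eq:chart}, we may then replace $M$ by $\Gamma$ if $\eps=0$,
and by the pair $(\Gamma,\,M-\eps M^t)$ if $\eps=\pm1$. Thus
$A[\Delta^{-1}]=B\otimes C$, where $C$ is a localized polynomial ring.
Therefore
\[
A/PA\ \subseteq\ (A/PA)[\Delta^{-1}]=(B/P)\otimes C
\]
is a domain.

Suppose that $G=O_{2m}$, so that row $m$ is the extra row. Write the rows $m$
and $0$ of $X$ as $u+v$ and $\sqrt{-1}\,(u-v)$. Together they contribute
$2(u_av_b+v_au_b)$ to $\Gamma_{ab}$. So \eqref{eq:chart} holds, with
$\Gamma_0=0$, if the last rows of $X_+$ and $Y_+$ are taken to be $u$ and $2v$,
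or else $v$ and $2u$. Let $\Delta_1$ and $\Delta_2$ be the two resulting
determinants $\det X_+$. As before, each $(A/PA)[\Delta_j^{-1}]$ is a domain.
Since $\Delta_1+\Delta_2=\Delta$ is not a zero divisor, $A/PA$ embeds in the
product of these two domains. Hence $PA$ is radical, and the union of the two
irreducible open sets $\{\Delta_j\neq0\}$ is dense in $l^{-1}(Z)$. It remains
to see that these sets meet if $Z$ is $G'$-stable and nonzero. As $Sp_m$ is
transitive on nonzero vectors, $Z$ then contains a symmetric matrix $\xi$ with
$\xi_{mm}\neq0$. Using the first choice of $X_+$ and $Y_+$, take the point
$X_+=1$, $Y_+=\xi/2$. There $\Gamma=\xi$, $\Delta_1=1$ and
$\Delta_2=\xi_{mm}/4\neq 0$.
\end{proof}

\begin{prop}\label{prop:graded}
Let $I'\subseteq U(\gp)$ be a two-sided ideal, and put $P=\gr I'$ and
$\I=L(I')\weyl$. Then $\gr\I=PA$. If $I'$ is $G'$-stable, then
\[
\gr\theta(I')=(r^*)^{-1}(PA).
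\]
\end{prop}

\begin{proof}
Proposition \ref{prop:basis} gives a homogeneous basis $\{e_j\}$ of $A$ over
$B$. Choose $\tilde e_j\in\weyl$ with symbol $e_j$, and consider the map
\begin{equation}\label{eq:free}
\bigoplus_j U(\gp)\longrightarrow\weyl,\qquad
(u_j)\longmapsto\sum_j L(u_j)\tilde e_j .
\end{equation}
Place $U_d$ in the $j$th summand in degree $2d+\deg e_j$. The associated graded
map is then bijective, so \eqref{eq:free} is an isomorphism of filtered left
$U(\gp)$-modules. It carries $\bigoplus_j I'$ onto $\I$. Hence
$\gr\I=\bigoplus_j Pe_j=PA$.

Let $f\in S^d(\g)$ be the symbol of $u\in U_d(\g)$, so that $r^*f$ is the class
of $R(u)$ in degree $2d$. If $u\in\theta(I')$, then $r^*f\in\gr\I=PA$.
Conversely, suppose that $r^*f\in PA$. Then $r^*f$ is the class of some
$q\in\I\cap\weyl_{2d}$. Since $\I$ is $G'$-stable and $r^*f$ is invariant, we
may average $q$ and assume that it is invariant. Now
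$R(u)-q\in\weyl_{2d-1}^{G'}$, so \eqref{eq:fft} gives $R(u)-q=R(u')$ with
$u'\in U_{d-1}(\g)$. The element $u-u'$ lies in $\theta(I')$ and has symbol $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $P=\gr I'$. By Proposition \ref{prop:prime}, $PA$ is the prime ideal of
$l^{-1}(\OCp)$. By Proposition \ref{prop:graded}, $\gr\theta(I')$ is therefore
prime, and it consists of the functions vanishing on $r(l^{-1}(\OCp))$. This set
is irreducible and $G$-stable, and it is closed by Section \ref{subsec:inv}. Its
elements are nilpotent, because $(TT^*)^{k+1}=T(T^*T)^kT^*$. So it is a finite
union of nilpotent orbits, and by irreducibility it is the closure of one of
them. Finally, $U(\g)/\theta(I')$ is a domain because its associated graded ring
is one, and $\theta(I')$ is primitive by Section \ref{subsec:prim}.
\end{proof}

Statements like Proposition \ref{prop:prime} are usually derived from the
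geometry of the null cone; see \cite{Nishiyama} for a general framework,
\cite{NOZ} for symmetric pairs, and \cite{KS} for the null cones themselves.
Brylinski, \cite{Brylinski}, constructed one particular ideal for each classical
orbit closure, and computed its associated graded ideal from the
Kraft--Procesi complete intersection by means of a spectral sequence.

\section{Complements}\label{sec:complements}

Nothing in this section is used above. We show that conditions (a) and (b)
are necessary, pass to other fields, and recover the other general theorem of
\cite{Protsak}.

\subsection{Necessity of condition (a)}

Let $G'=O_m$, and let $\sigma\in G'$ be a reflection. The next proposition also
covers the closure of either component of a very even orbit.

\begin{prop}\label{prop:sharp}
Let $I'\subset U(\gp)$ be a two-sided ideal such that $P=\gr I'$ is prime and its
zero set consists of nilpotent elements. Then $\theta(I')$ is completely prime
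and primitive. The ideal $\gr\theta(I')$ is prime if and only if
\[
\gr(I'\cap\sigma I')=P\cap\sigma P,
\]
and in that case it equals $(r^*)^{-1}(PA)$. In particular, if $I'$ quantizes the
closure of a $G'$-orbit, then $\gr\theta(I')$ is prime if and only if $I'$ is
$G'$-stable.
\end{prop}

\begin{proof}
Put $Q=\gr(I'\cap\sigma I')$ and $P_1=P\cap\sigma P$. An invariant element of
$L(I')\weyl$ also lies in $L(\sigma I')\weyl$, and hence, by the isomorphism
\eqref{eq:free}, in $L(I'\cap\sigma I')\weyl$. Thus
$\theta(I')=\theta(I'\cap\sigma I')$, and Proposition \ref{prop:graded} gives
$\gr\theta(I')=(r^*)^{-1}(QA)$. In the same way, freeness of $A$ over $B$ gives
$(r^*)^{-1}(P_1A)=(r^*)^{-1}(PA)$. This last ideal is prime by Proposition
\ref{prop:prime}. It is the radical of $\gr\theta(I')$, because
$P_1^2\subseteq P\cdot\sigma P\subseteq Q\subseteq P_1$. Consequently,
$\gr\theta(I')$ is prime if and only if $(P_1A/QA)^{G'}=0$.

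Let $H$ be a graded $G'$-stable complement in $A$ to the ideal generated by the
entries of $\Gamma$. Since $A$ is a graded free $B$-module, $A=B\otimes H$, and so
$P_1A/QA\simeq(P_1/Q)\otimes H$. The matrix $\Gamma$ vanishes on the closed set
where $X_+\in O_m$ and all other variables are zero. Restriction to that set maps
$H$ onto $\mk[G']$, so $H$ contains every simple $G'$-module. Therefore
$(P_1/Q)\otimes H$ has a nonzero invariant unless $Q=P_1$. This proves the
criterion. If $P=\sigma P$, it reads $\gr(I'\cap\sigma I')=\gr I'$, which means
that $I'=\sigma I'$.

Finally, $\I=L(I')\weyl$ is always stable under $S=SO_m$. The subspace $\I^S$ is
a two-sided ideal of $\weyl^S$, since $\weyl^S$ commutes with the image of $L$.
By averaging, its associated graded ideal is the prime ideal $(PA)^S$ of $A^S$.
So $\I^S$ is completely prime, and hence so is $\theta(I')=R^{-1}(\I^S)$. The
zero set of $\gr\theta(I')$ is that of $(r^*)^{-1}(PA)$, which consists of
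nilpotent elements as in the proof of Theorem \ref{thm:main}. Thus $\theta(I')$
is primitive by Section \ref{subsec:prim}.
\end{proof}

For a concrete example, take $(G,G')=(Sp_4,O_2)$. Here $\gp=\mk\gamma$ with
$\sigma\gamma=-\gamma$, and we may assume that $l^*\gamma=\Gamma_{21}$. For
$t\neq0$, the ideal $I'=(\gamma-t)$ quantizes the zero orbit, but
$I'\cap\sigma I'=(\gamma^2-t^2)$. Hence
$\gr\theta(I')=(r^*)^{-1}(\Gamma_{21}^2A)$. The $O_2$-invariant
$\Gamma_{21}\Delta$ is not in $\Gamma_{21}^2A$, while its square is. So
$\gr\theta(I')$ is not even radical.

\subsection{Necessity of condition (b)}

Let $G=O_{2m}$ and $\OO'=\{0\}$. Propositions \ref{prop:prime} and
\ref{prop:graded} still show that $\gr\theta(I')$ is the ideal of all functions
vanishing on $r(l^{-1}(0))$. However, this set is reducible. Indeed, $l^{-1}(0)$
consists of the maps $T$ with isotropic image, and $TT^*$ has rank $m$ exactly
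when $T$ does, in which case they have the same image. So taking the image maps
the open subset of elements of rank $m$ in $r(l^{-1}(0))$ onto the variety of
maximal isotropic subspaces of $V$, which has two components. Thus
$\gr\theta(I')$ is not prime. This is the very even small orbit mentioned in
\cite[Section 2.2]{Protsak}. The analogous case is excluded in
\cite[Theorem A]{LM}.

\subsection{Other ground fields}\label{subsec:fields}

Let $\mk$ be any field of characteristic zero. Orbit closures and their ideals
are then understood over the algebraic closure $\overline{\mk}$. There the pair
becomes a product of irreducible pairs in the stable range. We impose (a) over
$\overline{\mk}$, and (b) on each factor. Both $\theta$ and $\gr$ commute with
extension of scalars.

Over $\overline{\mk}$, the algebras $A$, $B$ and $A/PA$ are tensor products of the
corresponding algebras for the factors. So $A$ is free over $B$, and Proposition
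\ref{prop:graded} holds with the same proof. Moreover, $A/PA$ is a tensor product
of domains over an algebraically closed field, and is therefore a domain. Hence
Theorem \ref{thm:main} holds for $\theta(I')\otimes\overline{\mk}$.

Complete primeness passes to $\theta(I')$, and so does primitivity. To see this,
take a simple module with annihilator $\theta(I')\otimes\overline{\mk}$. Being
finitely presented, it comes from a simple module $E$ over $U(\g)\otimes\mk_1$,
for some finite extension $\mk_1$ of $\mk$. As a finitely generated
$U(\g)$-module, $E$ has a simple quotient $E_0$, and $E$ embeds in
$\Hom_\mk(\mk_1,E_0)$, which is a sum of copies of $E_0$. So $E_0$ has the same
annihilator in $U(\g)$ as $E$, namely $\theta(I')$.

\subsection{The bound on annihilators}

Theorem 1.3 of \cite{Protsak}, which does not require the stable range, can be
read off from the definition of $\theta$. Suppose that $\rho\otimes\rho'$ is a
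quotient $\omega/\omega_0$ of the oscillator representation $\omega$, and let
$I'$ be the annihilator of $\rho'$. Then
\[
R(\theta(I'))\,\omega\subseteq L(I')\weyl\,\omega
= L(I')\,\omega\subseteq\omega_0 .
\]
Hence $\theta(I')$ annihilates $\rho$.

\end{document}
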